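\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\Cr}{\mathrm{C}^*_{\mathrm{red}}}
\newcommand{\tr}{\operatorname{tr}}

\title{An elementary proof of C*-superrigidity\\ for 2-step nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, without K-theory, of the theorem of Eckhardt and Raum that torsion-free finitely generated 2-step nilpotent groups are determined among all discrete groups by their reduced C*-algebras. The centre of the group is found by counting dimensions of representations. Its commutators are found using determinants and the mean value theorem.
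\end{abstract}

\section{Introduction}

A discrete group $G$ is called \emph{C*-superrigid} if every discrete group $H$ with $\Cr(H)\cong\Cr(G)$ is isomorphic to $G$. Torsion-free abelian groups have this property \cite{Sch}, and Ioana, Popa and Vaes \cite{IPV} raised the question for torsion-free groups in general. Counterexamples, among them the free group of countably infinite rank, were recently given by Curda, Hua and Slutsky \cite{CHS}. On the positive side there is the following result, which we reprove here.

\begin{introtheorem}[Eckhardt--Raum \cite{ER}]\label{thm:A}
Let $G$ be a torsion-free finitely generated 2-step nilpotent group. If $H$ is any discrete group with $\Cr(H)\cong\Cr(G)$, then $H\cong G$.
\end{introtheorem}

Since nothing is assumed about $H$, one must first show that it is nilpotent. This step works in every nilpotency class, and it underlies Omland's proof that free nilpotent groups are C*-superrigid \cite{Om}.

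\begin{introtheorem}[Eckhardt--Raum \cite{ER}]\label{thm:B}
Suppose that $\Cr(H)\cong\Cr(G)$, where $G$ is torsion-free, finitely generated and nilpotent of class $c$. Then $H$ has the same three properties, and corresponding upper central factors of $G$ and $H$ are isomorphic.
\end{introtheorem}

The only earlier proofs known to us are those in \cite{ER}. There Theorem~\ref{thm:B} is obtained from the absence of non-trivial projections in $\Cr(G)$, a dimension-theoretic study of orbit spaces that are tori, a description of the centre for virtually nilpotent groups, and the Moore--Rosenberg theorem on primitive ideal spaces \cite{MR}. Theorem~\ref{thm:A} is then deduced by writing $\Cr(G)$ as a continuous bundle of noncommutative tori \cite{PR} and evaluating Elliott's trace formula \cite{El} on cup products in K-theory.

We keep the plan of \cite{ER}, which is to recover the centre, the quotient by the centre and the commutator map, but we use none of these tools. Theorem~\ref{thm:B} comes from one observation: an irreducible representation whose dimension is a power of a prime $p$ stays irreducible on every normal subgroup of index less than $p$. K-theory is replaced by the next result, which appears to be new. We write $[u,v]=uvu^{-1}v^{-1}$.

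\begin{introtheorem}\label{thm:C}
Let $G$ be a torsion-free finitely generated 2-step nilpotent group with centre $Z$, and let $u,v\in\Cr(G)$ be unitaries with $[u,v]\in\Cr(Z)$. Suppose that the images of $u$ and $v$ in the unitary group of $\Cr(G/Z)$ are homotopic to $gZ$ and $hZ$ respectively, where $g,h\in G$. Then $[u,v]=[g,h]$.
\end{introtheorem}

To prove it, we restrict the function $[u,v]$ to a one-parameter subgroup of the torus $\hat Z$ and write it as $e^{2\pi i f(t)}$. A trace formula computes $f$ near $0$ and shows that $f$ is smooth. Determinants show that $f(j/q)\in q^{-n}\ZZ$, where $n$ is the rank of $G/Z$. Together these force $f$ to be a polynomial, so the computation near $0$ is valid everywhere.

Several ingredients have a history. The trace of the logarithm of a commutator is the invariant of Kazhdan \cite{Ka} and Exel--Loring \cite{EL}, in the form used by Exel \cite{Ex}. Its homotopy invariance is the calculation behind the de la Harpe--Skandalis determinant \cite{HS}. Differentiating in the parameter of a noncommutative torus is familiar from Bellissard's work \cite{Be}. That $f$ should be a polynomial is suggested by Elliott's formula, and the finite differences with which we prove it are a standard Diophantine device. The observation on normal subgroups is an instance of Clifford's theorem \cite{Cl}, and approximating the canonical trace by finite-dimensional ones is also a known method, see \cite{BL}. All these arguments are given in full below.

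Section~\ref{sec:prelim} collects the textbook facts that we need. Section~\ref{sec:centre} identifies the centre and Section~\ref{sec:nilpotent} deduces Theorem~\ref{thm:B}. Theorems~\ref{thm:C} and~\ref{thm:A} are proved in Section~\ref{sec:rigid}.

\section{Preliminaries}\label{sec:prelim}

Groups are discrete, and $\cZ(\cdot)$ denotes the centre of a group or an algebra. We regard $G$ as a subgroup of the unitary group $\cU(\Cr(G))$. The canonical trace $\tr$ on $\Cr(G)$ is faithful, and an element $x$ is determined by its square-summable Fourier coefficients $\tr(xg^{-1})$. Deleting the coefficients outside $\cZ(G)$ defines a conditional expectation $E\colon\Cr(G)\to\Cr(\cZ(G))$.

A group $G$ is amenable if and only if $\Cr(G)$ has a character, and then every unitary representation of $G$ extends to $\Cr(G)$ \cite[Theorem~2.6.8]{BO}. In this case, which includes nilpotent groups, we write $\Cs(G)$ for the algebra and $\varepsilon_G$ for its trivial character. We also put
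\[
 I_G=\overline{\operatorname{span}}\,\{(z-1)g \mid z\in\cZ(G),\ g\in G\}.
\]
This is an ideal, and $\Cs(G)/I_G=\Cs(G/\cZ(G))$ by the universal property.

\subsection{Abelian groups}

Two unitaries in a commutative C*-algebra are homotopic exactly when they differ by a factor $e^{ia}$ with $a$ self-adjoint. We recall how this classically recovers an abelian group.

\begin{lemma}\label{lem:abelian}
Let $L$ be an abelian group with $\Cs(L)\cong\mathrm{C}(\TT^n)$. Then the natural map $L\to\pi_0(\cU(\Cs(L)))$ is an isomorphism. In particular, $L\cong\ZZ^n$.
\end{lemma}

\begin{proof}
For a group $\ZZ^r$ the natural map is bijective, because each continuous map $\TT^r\to\TT$ is homotopic to exactly one character. Now $L$ is torsion-free, as the average over a non-trivial finite subgroup would be a non-trivial projection in $\mathrm{C}(\TT^n)$. So $L$ is a directed union of groups $\ZZ^r$, and $\pi_0(\cU(\cdot))$ commutes with inductive limits of unital C*-algebras.
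\end{proof}

\subsection{Nilpotent groups}

Let $G$ be torsion-free, finitely generated and nilpotent. We use two standard facts, due to Mal'cev and Gruenberg respectively \cite[Section~5.2]{Ro}.
\begin{itemize}
\item[(N1)] The groups $\cZ(G)$ and $G/\cZ(G)$ are torsion-free and finitely generated.
\item[(N2)] For every prime $p$ there is a decreasing sequence of normal subgroups of $p$-power index in $G$ with trivial intersection.
\end{itemize}

Suppose now that $G$ is 2-step nilpotent, with centre $Z\cong\ZZ^m$, and let $g_1,\dots,g_n\in G$ lift a basis of $G/Z\cong\ZZ^n$. Each element of $G$ has a unique expression $z g_1^{k_1}\cdots g_n^{k_n}$ with $(z,k)\in Z\times\ZZ^n$. Since commutators are central, multiplication in these coordinates reads
\begin{equation}\label{eq:mult}
 (z,k)(z',k')=\bigl(zz'\beta(k,k'),\,k+k'\bigr),
 \qquad \beta(k,k')=\prod_{i>j}[g_i,g_j]^{k_ik'_j}.
\end{equation}
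As $\beta$ is bilinear, we may reduce all coordinates modulo an integer $q\geq1$. This gives a quotient $G(q)$ of order $q^{m+n}$, in which $Z/Z^q$ is a central subgroup of index $q^n$. The quotients $G(p^r)$ prove (N2) directly in the case needed for Theorem~\ref{thm:A}.

\subsection{Traces of logarithms}

Let $D$ be a unital C*-algebra with a tracial state $\tau$. For $\|1-a\|<1$ put $\log a=-\sum_{r\geq1}(1-a)^r/r$. Fix an invertible $c\in D$. We call a pair $(x,y)$ of invertible elements \emph{$c$-admissible} if $cxyx^*y^*$, $xx^*$ and $yy^*$ are at distance less than $1$ from $1$. For such a pair we set
\[
 \Delta_{\tau,c}(x,y)=\tau(\log(cxyx^*y^*))-\tau(\log(xx^*))-\tau(\log(yy^*)).
\]
Admissibility is an open condition. If $x$ and $y$ are unitary, then $\Delta_{\tau,c}(x,y)=\tau(\log(c[x,y]))$.

\begin{lemma}\label{lem:invariance}
The function $\Delta_{\tau,c}$ is constant along piecewise smooth paths of $c$-admissible pairs.
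\end{lemma}

\begin{proof}
For a smooth path $a$ of invertible elements put $\partial(a)=\tau(a^{-1}a')$. The trace property gives $\partial(ab)=\partial(a)+\partial(b)$. If $\|1-a\|<1$, it also gives
\[
 \tau(\log a)'=\sum_{r\geq1}\tau\bigl((1-a)^{r-1}a'\bigr)=\partial(a).
\]
Hence the derivative of $\Delta_{\tau,c}(x,y)$ is $\partial(cxyx^*y^*)-\partial(xx^*)-\partial(yy^*)=\partial(c)=0$.
\end{proof}

\section{The centre of the group C*-algebra}\label{sec:centre}

In this section we compute the centre of the C*-algebra of a nilpotent group $G$ in terms of any group $H$ with the same C*-algebra. The case $H=G$ is included.

\begin{proposition}\label{prop:centre}
Let $G$ be torsion-free, finitely generated and nilpotent. If $\Cr(H)\cong\Cs(G)$, then $\cZ(\Cr(H))=\Cs(\cZ(H))$.
\end{proposition}

\begin{proof}
We first show that, for every prime $p$, the irreducible representations of $p$-power dimension separate the points of $\Cs(G)$. Take subgroups $N_r$ as in (N2). The normalised traces of the representations on $\ell^2(G/N_r)$ converge to $\tr$ pointwise on $G$, and hence on $\Cs(G)$. Since $\tr$ is faithful, these representations separate points. Their irreducible summands have dimensions dividing $|G/N_r|$, which proves the claim.

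Now let $h\in H$ have a finite conjugacy class. Choose a normal subgroup $K$ of finite index in $H$ that centralises $h$, and a prime $p>[H:K]$. Let $\pi$ be an irreducible representation of $\Cr(H)$ on a space $V$ of $p$-power dimension, and let $W\subset V$ be an irreducible $K$-subspace. The translates $\pi(s)W$, $s\in H$, are irreducible $K$-subspaces that span $V$, and there are at most $[H:K]$ of them. So $V$ is the direct sum of $d<p$ translates. As $d$ divides $\dim V$, we have $d=1$. Thus $\pi|_K$ is irreducible, and $\pi(h)$ is a scalar by Schur's lemma. By the first paragraph such representations $\pi$ separate the points of $\Cr(H)$, so $h\in\cZ(H)$.

Finally, the Fourier coefficients of a central element $x\in\Cr(H)$ are square-summable and constant on conjugacy classes. They therefore vanish outside $\cZ(H)$, so that $x=E(x)\in\Cs(\cZ(H))$. The reverse inclusion is clear.
\end{proof}

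\section{Recognising nilpotent groups from their C*-algebras}\label{sec:nilpotent}

In this section we deduce Theorem~\ref{thm:B}. The following lemma provides the induction step.

\begin{lemma}\label{lem:normalise}
Let $G$ be torsion-free, finitely generated and nilpotent, and suppose that $\Cr(H)\cong\Cs(G)$. Then $H$ is amenable, and there is an isomorphism $\varphi\colon\Cs(H)\to\Cs(G)$ with
\[
 \varphi(\Cs(\cZ(H)))=\Cs(\cZ(G))\qquad\text{and}\qquad\varphi(I_H)=I_G.
\]
In particular, $\varphi$ induces an isomorphism $\bar\varphi\colon\Cs(H/\cZ(H))\to\Cs(G/\cZ(G))$.
\end{lemma}

\begin{proof}
If $\varphi$ is any isomorphism, then $\eta=\varepsilon_G\circ\varphi$ is a character of $\Cr(H)$, so $H$ is amenable. After precomposing $\varphi$ with the automorphism $h\mapsto\overline{\eta(h)}\,h$, we have $\varepsilon_G\circ\varphi=\varepsilon_H$. Proposition~\ref{prop:centre}, applied to both groups, gives the first equality. It also shows that $I_H$ is the closed ideal generated by $\cZ(\Cs(H))\cap\ker\varepsilon_H$, and likewise for $G$. This gives the second equality.
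\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We use induction on $c$. If $c=0$, both groups are trivial. Let $c\geq1$. Lemmas~\ref{lem:normalise} and~\ref{lem:abelian} and (N1) give $\cZ(H)\cong\cZ(G)\cong\ZZ^m$ for some $m\geq 1$. By (N1) and the isomorphism $\bar\varphi$, the induction hypothesis applies to $G/\cZ(G)$ and $H/\cZ(H)$. So $H$ is nilpotent of class $c$ with the same upper central factors as $G$. Since $\cZ(H)$ and $H/\cZ(H)$ are torsion-free and finitely generated, so is $H$.
\end{proof}

\section{Commutators and C*-superrigidity of 2-step nilpotent groups}\label{sec:rigid}

In this section we prove Theorem~\ref{thm:C} and derive Theorem~\ref{thm:A} from it. Let $G,Z,u,v,g,h$ be as in Theorem~\ref{thm:C}, let $n$ be the rank of $G/Z$, and put $w=[u,v]\in\Cs(Z)$.

Fix a homomorphism $\nu\colon Z\to\ZZ$. For $t\in\RR$ define a character $\chi_t$ of $\Cs(Z)$ and a state $\tau_t$ of $\Cs(G)$ by
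\[
 \chi_t(z)=e^{2\pi i t\nu(z)}\quad(z\in Z),\qquad \tau_t=\chi_t\circ E.
\]
The state $\tau_t$ is a trace, because its restriction to $G$ is constant on conjugacy classes. Since $\chi_0(w)=\varepsilon_G([u,v])=1$, there is a unique continuous function $f\colon\RR\to\RR$ with
\[
 \chi_t(w)=e^{2\pi i f(t)},\qquad f(0)=0.
\]
We establish three properties of $f$.

\begin{lemma}\label{lem:rational}
We have $f(j/q)\in q^{-n}\ZZ$ for all integers $j$ and $q\geq1$.
\end{lemma}

\begin{proof}
The character $\chi_{j/q}$ factors through the central subgroup $Z/Z^q$ of $G(q)$. Inducing it to $G(q)$ gives a representation $\rho$ of $\Cs(G)$ of dimension $q^n$, in which $\Cs(Z)$ acts by the scalars $\chi_{j/q}$. Thus $\chi_{j/q}(w)^{q^n}=\det[\rho(u),\rho(v)]=1$.
\end{proof}

\begin{lemma}\label{lem:smooth}
The function $f$ is smooth.
\end{lemma}

\begin{proof}
Choose $c$ in the group ring $\CC Z$ with $\|1-cw\|<1$, so that $(u,v)$ is $c$-admissible. Choose $x,y\in\CC G$ so close to $u,v$ that the segment from $(u,v)$ to $(x,y)$ consists of $c$-admissible pairs. Lemma~\ref{lem:invariance} gives
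\[
 \chi_t(c)\,e^{2\pi i f(t)}=\exp\Delta_{\tau_t,c}(u,v)=\exp\Delta_{\tau_t,c}(x,y)\qquad(t\in\RR).
\]
Here $\chi_t(c)$ is a trigonometric polynomial without zeros. By the definition of $\Delta_{\tau_t,c}$, it thus suffices to show that $t\mapsto\sum_{r\geq1}\tau_t(b^r)/r$ is smooth whenever $b\in\CC G$ and $\|b\|<1$.

By \eqref{eq:mult}, a product of $r$ elements $(z_i,k^{(i)})$ of the support of $b$ has first coordinate $\prod_i z_i\prod_{i<j}\beta(k^{(i)},k^{(j)})$. There are at most $r^2$ factors here, all from a fixed finite set. So $\tau_t(b^r)$ is a trigonometric polynomial in $t$ of degree $O(r^2)$. It is bounded by $\|b\|^r$, and hence so are its coefficients. For each $d$, its $d$-th derivative is therefore $O(r^{2d+2}\|b\|^r)$ uniformly in $t$, and this bound is summable over $r$.
\end{proof}

\begin{lemma}\label{lem:local}
We have $f(t)=t\,\nu([g,h])$ for all $t$ near $0$.
\end{lemma}

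\begin{proof}
Let $\pi_t\colon\Cs(G)\to D_t$ be the quotient by the relations $z=\chi_t(z)1$, $z\in Z$. The trace $\tau_t$ descends to $D_t$, because $\tau_t(za)=\chi_t(z)\tau_t(a)$. As $t\to0$, we have $\|\pi_t(z-1)\|\to0$ for each $z\in Z$. Since the $\pi_t$ are contractive homomorphisms, it follows that $\|\pi_t(a)\|\to0$ uniformly for $a$ in any compact subset of $I_G$.

By hypothesis there is a self-adjoint $a\in\Cs(G)$ with $u-e^{ia}g\in I_G$. Let $(x_s)_{s\in[0,1]}$ be the path that runs along the segment from $u$ to $e^{ia}g$, and then to $g$ through the unitaries $e^{ira}g$, $1\geq r\geq0$. Define a path $(y_s)$ from $v$ to $h$ in the same way. Both paths have unitary images in the commutative algebra $\Cs(G)/I_G$. So the elements
\[
 x_sy_sx_s^*y_s^*-1,\quad x_sx_s^*-1,\quad x_s^*x_s-1,\quad y_sy_s^*-1,\quad y_s^*y_s-1\qquad(s\in[0,1])
\]
form a compact subset of $I_G$. For $t$ near $0$ their images in $D_t$ all have norm less than $1$. Then $\pi_t(x_s)$ and $\pi_t(y_s)$ are invertible and form a $1$-admissible pair for every $s$. Comparing $s=0$ with $s=1$ by Lemma~\ref{lem:invariance}, we get $\log\chi_t(w)=\log\chi_t([g,h])$. Hence the continuous function $f(t)-t\,\nu([g,h])$ is integer-valued near $0$, and it vanishes at $0$.
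\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:smooth} we may apply the mean value theorem for finite differences to $f$. For all integers $j$ and $q\geq1$ it gives a point $\xi\in[j/q,(j+n+1)/q]$ with
\[
 f^{(n+1)}(\xi)=q^{n+1}\sum_{i=0}^{n+1}(-1)^{n+1-i}\binom{n+1}{i}f\Bigl(\frac{j+i}{q}\Bigr).
\]
By Lemma~\ref{lem:rational}, the right-hand side lies in $q\ZZ$. On the other hand, $\chi_{t+1}=\chi_t$ shows that $f(t+1)-f(t)$ is constant, so $f^{(n+1)}$ is periodic and therefore bounded. Thus $f^{(n+1)}(\xi)=0$ as soon as $q>\|f^{(n+1)}\|_\infty$. The zeros of $f^{(n+1)}$ are consequently dense, and $f$ is a polynomial. Lemma~\ref{lem:local} now gives $f(t)=t\,\nu([g,h])$ for all $t\in\RR$.

We have shown that $\chi_t(w)=\chi_t([g,h])$ for all $t$ and all $\nu$. The characters so obtained include all points of finite order in the torus $\hat Z$, and these are dense. Hence $w=[g,h]$.
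\end{proof}

It remains to compare the multiplication laws of the two groups.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:B}, the group $H$ is torsion-free, finitely generated and 2-step nilpotent. Take $\varphi$ and $\bar\varphi$ from Lemma~\ref{lem:normalise}. Lemma~\ref{lem:abelian} provides group isomorphisms
\[
 \gamma\colon\cZ(H)\to\cZ(G)\qquad\text{and}\qquad\alpha\colon H/\cZ(H)\to G/\cZ(G),
\]
where $\gamma(z)$ is the unique element of $\cZ(G)$ homotopic to $\varphi(z)$ in $\cU(\Cs(\cZ(G)))$, and $\alpha$ is defined in the same way from $\bar\varphi$.

Let $h_1,\dots,h_n\in H$ lift a basis of $H/\cZ(H)$, and let $g_1,\dots,g_n\in G$ lift its image under $\alpha$. The commutator of $\varphi(h_i)$ and $\varphi(h_j)$ lies in $\Cs(\cZ(G))$, so Theorem~\ref{thm:C} gives $\varphi([h_i,h_j])=[g_i,g_j]$. In particular, $\gamma([h_i,h_j])=[g_i,g_j]$. By \eqref{eq:mult}, applied to both groups, the bijection
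\[
 H\to G,\qquad z\,h_1^{k_1}\cdots h_n^{k_n}\mapsto\gamma(z)\,g_1^{k_1}\cdots g_n^{k_n}\qquad(z\in\cZ(H),\ k\in\ZZ^n)
\]
is a homomorphism. Thus $H\cong G$.
\end{proof}

\end{document}
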